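\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\F}{\mathbb{F}}

\title{Short Proofs for Sparse $k$-Dominating Set\\
and Monochromatic First-Order Graph Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Fischer, K\"unnemann and Redzic (SODA 2024) determined how the complexity of
$k$-Dominating Set depends on the number $m$ of edges. We give simpler proofs
of their two principal theorems.
\begin{itemize}
\item \emph{2-Dominating Set is in randomized time $m^{\omega/2+o(1)}$.}
Two vertices dominate the graph exactly when a product of two polynomials
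vanishes, and we test all relevant products with one random multiplier. This
replaces the degree classes, hash functions, repetitions and case analysis of
the original proof. The resulting algorithm never errs.
\item \emph{Every other monochromatic basic problem of order $k$ is as hard as
$k$-Orthogonal Vectors, even on sparse graphs.} We replace a chain of three
reductions by a single deterministic one, given by a two-case adjacency rule.
\end{itemize}
\end{abstract}

\section{Introduction}

A running time that is optimal for dense graphs can be wasteful on graphs with
few edges. To understand a graph problem fully, one therefore wants bounds in
both the number $n$ of vertices and the number $m$ of edges. Fischer,
K\"unnemann and Redzic~\cite{FKR} obtained such bounds for $k$-Dominating Set
and for a family of its first-order relatives. The aim of this paper is to
reach their conclusions by shorter arguments.

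\subsection{\texorpdfstring{$k$}{k}-Dominating Set in Sparse Graphs}

In $k$-Dominating Set we look for $k$ vertices whose closed neighborhoods cover
the graph. Eisenbrand and Grandoni~\cite{EG} solve it in time $n^{k+o(1)}$ for
large $k$, and P\u{a}tra\c{s}cu and Williams~\cite{PW} give a matching
conditional lower bound. For $k\ge3$, short adaptations of these arguments show
that the complexity in terms of $n$ and $m$ is $mn^{k-2\pm o(1)}$, provided that
the $k$-Orthogonal Vectors ($k$-OV) Hypothesis holds and that $k$ is large or the
matrix multiplication exponent $\omega$ is~$2$~\cite{FKR}. The difficult case is
$k=2$, where there is no time to write down the adjacency matrix. It is the
subject of the main algorithmic theorem of~\cite[Theorem~1.3]{FKR}, which we
prove in the following zero-error form.

\begin{theorem}[2-Dominating Set]\label{thm:alg}
There is an algorithm for 2-Dominating Set that is always correct and runs in
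expected time $m^{\omega/2+o(1)}$.
\end{theorem}

Our proof also gives this bound in the worst case with error probability
$n^{-c}$, for any constant $c$, which is the guarantee in~\cite{FKR}.

\subsection{Monochromatic First-Order Graph Properties}

Let $E(v,w)\in\{0,1\}$ indicate adjacency in an undirected graph. Each sign
pattern $\sigma\in\{0,1\}^k$ defines a \emph{monochromatic basic problem}, namely
to decide whether
\begin{equation}\label{eq:basic}
\exists\text{ distinct }v_1,\dots,v_k\in V\quad\forall w\in V:\quad
E(v_i,w)=\sigma_i\ \text{ for some } i\in[k].
\end{equation}
We call literal $i$ \emph{negative} if $\sigma_i=0$. With no negative literal and
a loop at every vertex, this is $k$-Dominating Set. The second principal theorem
of~\cite[Theorem~1.4]{FKR} says that sparsity helps for no other pattern. We
prove it together with its loop-free and reflexive versions.

\begin{theorem}[Monochromatic Basic Problems]\label{thm:mono}
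Let $k\ge2$, $\varepsilon>0$, and let $\sigma$ have a negative literal.
If~\eqref{eq:basic} can be decided in time $O(n^{k-\varepsilon})$ on loop-free
graphs with $\tO(n)$ edges, then the $k$-OV Hypothesis fails. If $\sigma$ has at
least two negative literals, the same holds for graphs with a loop at every
vertex.
\end{theorem}

\paragraph{Related Work.}
The multichromatic versions of~\eqref{eq:basic} come from Gao, Impagliazzo,
Kolokolova and Williams~\cite{GIKW}. Later work on sparse
domination~\cite{KR,DKR} invokes or builds on the 2-Dominating Set algorithm
of~\cite{FKR}. We know of no earlier simplification of either theorem.

\subsection{Technical Overview}

\paragraph{The Algorithm.}
As in~\cite{FKR}, one vertex $u$ of a solution can be taken from a set of
$O(m/n)$ high-degree vertices. The original proof then groups the possible
partners $v$ by degree and hashes the vertex set to a different range for each
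group. It repeats this $\Theta(\log n)$ times and bounds the resulting
rectangular matrix products in three cases.

We represent $v$ by the polynomial whose roots form $N[v]$. This representation
loses no information, and its length is automatically proportional to $|N[v]|$.
Multiplication corresponds to union, so the test for a pair becomes a single
coefficient of a product, that is, an inner product. Cutting the polynomials
into pieces of equal length turns all these inner products into square matrix
products of one size. Representing sets by roots and unions by products is
classical~\cite{MTZ,KS}, as is testing a vector for zero with a random linear
form~\cite{Fre}. We use two textbook tools that~\cite{FKR} do not need for
their algorithm: fast polynomial multiplication, and the existence of a prime
between $n$ and $2n$.

\paragraph{The Reduction.}
The proof in~\cite{FKR} passes from $k$-OV through a multichromatic and a
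bichromatic problem. It uses $k$ identifier gadgets and an auxiliary graph built
by polynomial interpolation. We go directly, replacing each coordinate by a
small set of vertices. If none of $v_1,\dots,v_k$ is a vector with a zero in
that coordinate, then one of these vertices falsifies all $k$ literals. This one
property excludes all unintended solutions at once.

The edges among the new vertices follow Dreier and Tucker-Foltz~\cite{DT}, who
construct graphs with extension axioms by letting a tournament choose which end
of each pair decides on the edge. Telling vertices apart by a few bits of their
names is already an idea in the identifier gadgets of~\cite{FKR}. What we add is
that the $k$-OV instance can be written straight into such a graph.

\section{Preliminaries}

Throughout, $k$ is a constant, $[n]=\{1,\dots,n\}$, and $N[v]$ consists of $v$
and its neighbors. We work on a word RAM with words of logarithmic length, and
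$\tO$ suppresses factors polylogarithmic in the input size. We write $P[j]$ for
the coefficient of $x^j$ in a polynomial $P$.

By Bertrand's postulate there is a prime $n<p\le2n$, and a sieve finds it in time
$\tO(n)$. Two polynomials of degree at most $s$ over $\F_p$ can be multiplied in
time $\tO(s)$. By multiplying along a balanced binary tree, so can $s$ linear
factors~\cite[Chapters~8 and~10]{GG}. Two $h\times h$ matrices over $\F_p$ can be
multiplied in time $\tO(h^{\omega+o(1)})$, by multiplying over the integers and
reducing modulo~$p$.

\paragraph{Hypotheses.}
An instance of $k$-OV consists of sets $A_1,\dots,A_k\subseteq\{0,1\}^d$ of size
$N$, where $d=\lceil\log^2N\rceil$. It asks for an \emph{orthogonal tuple}:
vectors $a_i\in A_i$ such that in every coordinate some $a_i$ is zero. The $k$-OV
Hypothesis excludes time $O(N^{k-\varepsilon})$ for every $\varepsilon>0$. It was
traditionally derived from the Strong Exponential Time Hypothesis, refutations of
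which were announced in 2026 (see~\cite{MIT}). Our hardness proofs are
deterministic reductions from $k$-OV and are valid whatever the status of either
hypothesis.

We always append $k$ \emph{marker coordinates}, a standard device: a vector of
$A_i$ gets a zero in coordinate $d+i$ and ones in the other new coordinates. Let
$D=d+k$. The sets $A_i$ are now disjoint, and we use their vectors as vertices.
A set of vertices \emph{hits} $t\in[D]$ if it contains a vector $a$ with
$a[t]=0$.

\begin{observation}\label{obs:hit}
A set of at most $k$ vertices hits every $t\in[D]$ if and only if its elements
form an orthogonal tuple.
\end{observation}

Indeed, hitting the markers means consisting of one vector from each $A_i$, and
hitting the other coordinates then means orthogonality.

\section{Algorithms and Hardness for \texorpdfstring{$k$}{k}-Dominating Set}

In this section graphs are simple. We first prove Theorem~\ref{thm:alg}. We then
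recall the bounds for $k\ge3$, so that the whole range of $k$ is covered.

\subsection{A Simple Algorithm for 2-Dominating Set}

Let $V=[n]$ with $n\ge3$. We may assume $m\ge n-2$, since otherwise no pair
dominates. Set
\[
M=\sum_{v\in V}|N[v]|=n+2m,\qquad
H=\{u\in V:|N[u]|\ge n/2\},\qquad h=\lceil 2M/n\rceil.
\]
Every dominating pair meets $H$, and $|H|\le h$. From $n\le M\le n^2$ and
$M=O(m)$ we get
\begin{equation}\label{eq:h}
h\le2n,\qquad hn=O(m),\qquad\text{and hence}\quad h=O(\sqrt m).
\end{equation}

Fix a prime $n<p\le2n$ and let $q=p-1$, so that $[q]$ is the set of nonzero
elements of $\F_p$. Draw one uniformly random polynomial $R\in\F_p[x]$ of degree
less than $q$. For $v\in V$ and $u\in H$ define
\[
P_v=\prod_{w\in N[v]}(x-w),\qquad
Q=\prod_{n<w\le q}(x-w),\qquad
F_u=R\,Q\,P_u\bmod(x^q-1).
\]
The factor $Q$ accounts for the elements of $[q]$ that are not vertices. The
\emph{fingerprint} of $(u,v)\in H\times V$ is
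\begin{equation}\label{eq:phi}
\varphi(u,v)=\sum_{j=0}^{|N[v]|}F_u[(-j)\bmod q]\cdot P_v[j]\ \in\F_p .
\end{equation}

\begin{lemma}[Fingerprints Detect Domination]\label{lem:detect}
If $N[u]\cup N[v]=V$, then $\varphi(u,v)=0$. Otherwise, $\varphi(u,v)=0$ with
probability $1/p$.
\end{lemma}
\begin{proof}
Let $Z=QP_uP_v\bmod(x^q-1)$. By Fermat's little theorem,
$x^q-1=\prod_{w\in[q]}(x-w)$. So $Z=0$ if and only if every $w\in[q]$ is a root
of $QP_uP_v$, that is, if and only if $N[u]\cup N[v]=V$.

The sum~\eqref{eq:phi} is the constant coefficient of $F_uP_v\equiv RZ$ modulo
$x^q-1$. It therefore equals $\sum_{j=0}^{q-1}R[(-j)\bmod q]\cdot Z[j]$. This
linear form in the coefficients of $R$ is zero if $Z=0$, and is uniformly
distributed in $\F_p$ otherwise.
\end{proof}

\begin{lemma}[Computing the Fingerprints]\label{lem:compute}
All fingerprints can be computed in time $m^{\omega/2+o(1)}$.
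\end{lemma}
\begin{proof}
Computing all $P_v$ takes time $\tO(M)$, and computing $Q$ and all $F_u$ takes
time $\tO(hn)$. Both are $\tO(m)$.

Cut the coefficient list of each $P_v$ into \emph{pieces} of length $h$: for
$0\le t\le|N[v]|/h$, let $y_{v,t}=(P_v[th+j])_{0\le j<h}$. In total there are at
most $n+M/h\le2n$ pieces. Now~\eqref{eq:phi} reads
\[
\bigl(\varphi(u,v)\bigr)_{u\in H}=\sum_t C_t\,y_{v,t},
\qquad\text{where}\quad C_t[u,j]=F_u[(-th-j)\bmod q].
\]
The matrix $C_t$ has size at most $h\times h$ and does not depend on $v$. So for
each $t\le n/h$ we can multiply $C_t$ by the pieces $y_{v,t}$ in batches of $h$,
using one $h\times h$ matrix product per batch. There are at most $2n/h$ full
batches and at most $n/h+1$ incomplete ones. By~\eqref{eq:h} these are $O(n/h)$
products, and up to polylogarithmic factors they take time
\[
\frac nh\cdot h^{\omega+o(1)}=hn\cdot h^{\omega-2+o(1)}\le m^{\omega/2+o(1)}.
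\]
Assembling the matrices and adding up the results takes time $O(hn)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Compute all fingerprints. Go through the pairs $(u,v)\in H\times V$ with $u\ne v$
and $\varphi(u,v)=0$, and check each directly, in time $O(n)$, for
$N[u]\cup N[v]=V$. Accept at the first success, and reject if there is none. By
Lemma~\ref{lem:detect} the answer is always correct, and the expected number of
unsuccessful checks is at most $hn/p<h$. Thus the checks add expected time
$O(hn)=O(m)$ to the bound of Lemma~\ref{lem:compute}.
\end{proof}

\paragraph{Variants.}
For a worst-case time bound, skip the checks and output the pairs $u\neq v$ whose
fingerprint vanishes for $c+2$ independent choices of $R$. This lists exactly the
dominating pairs, except with probability $n^2p^{-c-2}\le n^{-c}$. With
schoolbook matrix multiplication, Lemma~\ref{lem:compute} takes time
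$\tO(nh^2)=\tO(m^2/n)$, which recovers the bound of~\cite{FKR} for very sparse
graphs.

\subsection{Matching Bounds for \texorpdfstring{$k\ge3$}{k>=3}}

The two arguments below are essentially those of~\cite{FKR}, which
adapt~\cite{EG} and~\cite{PW}. They were already short, and we claim no novelty
for them.

\begin{proposition}[Upper Bound]
Let $k\ge3$. If $\omega=2$ or $k\ge13$, then $k$-Dominating Set can be solved in
time $mn^{k-2+o(1)}$.
\end{proposition}
\begin{proof}
Assume $m\ge n-k>0$. Every solution meets the set $H$ of the $O(m/n)$ vertices
with $|N[u]|\ge n/k$. Index the rows of one matrix by $V^{\lceil(k-1)/2\rceil}$
and the columns of another by $H\times V^{\lfloor(k-1)/2\rfloor}$, with inner
index $w\in V$. Write $1$ where the tuple fails to dominate $w$, and $0$
elsewhere. The product has a zero if and only if at most $k$ vertices dominate
the graph. It has $O(mn^{k-2})$ entries. Cut into square blocks, it can be
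computed in almost linear time if $\omega=2$. The same holds for $k\ge13$, since
then both outer dimensions are at least $n^6$ (unless $H$ is empty), and an
$s\times s^{0.17}$ by $s^{0.17}\times s$ product takes time
$s^{2+o(1)}$~\cite{Cop}.
\end{proof}

\begin{proposition}[Lower Bound]
Let $k\ge3$, $1\le\gamma\le2$ and $0<\varepsilon<1$. An
$O(mn^{k-2-\varepsilon})$-time algorithm for $k$-Dominating Set on graphs with
$m=\Theta(n^\gamma)$ refutes the $k$-OV Hypothesis.
\end{proposition}
\begin{proof}
Cover $A_k$ by $O(N^{2-\gamma})$ subsets $B$ of size $\lceil N^{\gamma-1}\rceil$.
For each $B$, form a graph on $A_1\cup\dots\cup A_{k-1}\cup B$ and $k+1$ copies
of every coordinate. Join each vector to all copies of the coordinates where it
is zero, and join $B$ completely to $A_1\cup\dots\cup A_{k-1}$. If $\gamma=1$,
also attach $ND$ leaves to the single vertex of $B$. Then $n=\tO(N)$ and
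$m=\Theta(n^\gamma)$.

An orthogonal tuple with $a_k\in B$ dominates this graph. Conversely, a
dominating set of size $k$ omits a copy of each coordinate and so must hit that
coordinate. By Observation~\ref{obs:hit} it is an orthogonal tuple. Building and
solving all instances takes time
$\tO(N^{2-\gamma}\cdot N^{\gamma+k-2-\varepsilon})=\tO(N^{k-\varepsilon})$.
\end{proof}

\section{Hardness of the Monochromatic Basic Problems}

We need two well-known facts, whose proofs we include.

\begin{lemma}[Erd\H{o}s~\cite{Erd}]\label{lem:tour}
There is a finite tournament $T$, depending only on $k$, in which every set of at
most $k$ vertices is beaten by a common vertex outside the set.
\end{lemma}
\begin{proof}
In a random tournament on $s$ vertices, the expected number of $k$-sets without
such a vertex is $\binom sk(1-2^{-k})^{s-k}$, which is below $1$ for large $s$.
Smaller sets extend to $k$-sets.
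\end{proof}

A \emph{test} $f$ on $b$-bit strings consists of $k$ positions in $[b]$ and a
function $\{0,1\}^k\to\{0,1\}$, which it applies to the bits in these positions.
The set $\mathcal F$ of all tests has size $2^{2^k}b^k=O(b^k)$.

\begin{lemma}\label{lem:test}
On any $k$ distinct strings, some test takes any $k$ prescribed values.
\end{lemma}
\begin{proof}
While two of the strings agree on all positions chosen so far, choose a position
where they differ. Each step increases the number of distinct restrictions, so
fewer than $k$ positions separate all the strings. Pad to $k$ positions and
choose the function accordingly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Take a $k$-OV instance with its marker coordinates, and let
$b=\lceil2\log_2N\rceil$. The graph has vertex set $X\cup W$, where
\[
X=A_1\cup\dots\cup A_k,\qquad W=[D]\times V(T)\times\mathcal F.
\]
We call $z$ the \emph{layer} of $(t,z,f)\in W$. Since $|W|=O(\log^{k+2}N)$, for
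large $N$ we can give all vertices distinct $b$-bit names, and thereby apply
tests to vertices. For $w=(t,z,f)\in W$, set
\[
E(v,w)=E(w,v)=
\begin{cases}
\sigma_i & \text{if } v\in A_i \text{ and } v[t]=0,\\
f(v) & \text{if } v\in X \text{ and } v[t]=1,
       \text{ or if } v\in W \text{ and } z \text{ beats the layer of } v.
\end{cases}
\]
All other pairs are non-adjacent. No pair is assigned twice, because two layers
never beat each other. The graph is loop-free, and $X$ is an independent set. So
it has $n=\Theta(N)$ vertices and at most $n|W|=\tO(n)$ edges, and it can be
built in time $\tO(N)$. It remains to show that it satisfies~\eqref{eq:basic} if
and only if there is an orthogonal tuple.

Suppose that $(a_1,\dots,a_k)$ is an orthogonal tuple, and take $v_i=a_i$. For
$w=(t,z,f)\in W$, some $a_i$ has $a_i[t]=0$, and then $E(a_i,w)=\sigma_i$. For
$w\in X$, any negative literal holds, as $X$ is independent.

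Conversely, suppose that there is no orthogonal tuple, and let $v_1,\dots,v_k$ be
any distinct vertices. By Observation~\ref{obs:hit}, they fail to hit some
coordinate $t$. By Lemma~\ref{lem:tour}, some $z$ beats the layers of all those
$v_i$ that lie in $W$. By Lemma~\ref{lem:test}, some test $f$ has
$f(v_i)=1-\sigma_i$ for all $i$. The vertex $w=(t,z,f)$ differs from every $v_i$,
and the second case of the rule applies to every $v_i$. Hence
$E(v_i,w)=1-\sigma_i$ for all $i$, and~\eqref{eq:basic} fails.

For the reflexive version, add a loop at every vertex. This affects the argument
only in the first direction, and only when $w$ is one of the $a_i$. If there are
two negative literals, then one of them belongs to a vector $a_j\ne w$, and that
literal still holds.
\end{proof}

\end{document}
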